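\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Wess--Zumino terms and the general consistent interactions of BF models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All consistent interactions of an abelian BF model whose scalar fields take values in an arbitrary manifold $M$ are determined, to all orders in the coupling constant and in every spacetime dimension $n\geq 4$. Neither PT nor Poincar\'{e} invariance is assumed, and the number of derivatives is not restricted. The interactions are parametrized by a function on a finite-dimensional graded manifold and a closed $(n+1)$-form on $M$, subject to a single equation. The closed form produces a Wess--Zumino term. For theories with such a term the BRST charge and the master action had been constructed only in two or three dimensions. Both are obtained here from one closed formula, valid for all $n\geq 3$. We also decide when two interactions are equivalent, and exhibit a first-order deformation that is obstructed exactly at order $n+2$.
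\end{abstract}

\section{Introduction}

The BRST formalism \cite{HT} turns the search for consistent interactions into a deformation problem, for the master action in the lagrangian setting \cite{BH} and for the BRST charge in the hamiltonian one \cite{Biz}. For BF models with scalar fields, the hamiltonian problem was studied in all dimensions $n\geq 4$ in \cite{BCCSS}, assuming PT invariance. Cioroianu and S\u{a}raru \cite{CS} dropped this assumption and found a further vertex, of order $n$ in the one-forms, built from a Poisson tensor and a set of constants. These theories belong to the AKSZ class \cite{AKSZ,GD}, to which the lagrangian deformations of BF models also lead \cite{Ik01}. If the scalars take values in a vector space, nothing else is to be expected, because the local BRST cohomology of an AKSZ model then reduces to a cohomology on its target \cite{BG,BK}.

If the scalars take values in a manifold $M$, a closed $(n+1)$-form on $M$ can enter as a Wess--Zumino term. Such twisted models were introduced for $n=2$ in \cite{KS}, for $n=3$ in \cite{HS}, and for all $n$ by Chatzistavrakidis \cite{Ch} and Ikeda \cite{Ik21}. [Their low-dimensional targets were interpreted as shifted symplectic structures in \cite{PS}; for related classical actions see \cite{BGS}.] The AKSZ formula does not give their BRST symmetry. Ikeda and Strobl \cite{IS} found the BRST charge and the master action for $n=2$, and the master action for $n=3$ was obtained in \cite{CIS,CIJ}. The construction of both objects in higher dimensions was posed as an open problem in \cite{Ik21}. We know of no solution for $n\geq 4$, and of no classification of the interactions for a general $M$.

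In this paper we solve both problems. The BRST charge and the master action of a twisted model are the AKSZ ones plus a single explicit integral over an auxiliary parameter, which requires no connection on the target. Every consistent deformation of the free model is equivalent to one of this form. The untwisted, flat-target part of this statement is essentially contained in \cite{Ik01,BG}. What is new is the twisted solution in all dimensions, together with the global classification. Our integral rescales the components of a superfield according to their form degree. The generator of this rescaling, the Euler vector field of the source, already occurs in the two-dimensional formulas of \cite{IS}.

The material is arranged as follows. Section 2 sets up the deformation equations, allowing the Dirac bracket to be deformed as well. Section 3 describes the free BRST symmetry and its local cohomology. In Section 4 we find the general first-order deformation, extend it to all orders in closed form, and prove that no other interactions exist. Section 5 shows that the BRST-invariant Hamiltonian brings in no further couplings. In Section 6 we identify the constraints and the lagrangian action of the coupled model, compare it with that of \cite{CS}, and give the obstructed example. Section 7 contains the conclusions. Two appendices prove the statements on the free cohomology and on the equivalence of interactions.

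\section{Main equations of the deformation procedure}

We treat the hamiltonian and lagrangian problems together. The fields live on $\mathbb{R}^{m}$, where
\begin{equation}
m=n-1\quad\text{(hamiltonian case)},\qquad m=n\quad\text{(lagrangian case)}.
\end{equation}
They consist of a map $\varphi:\mathbb{R}^{m}\rightarrow M$ and finitely many other graded fields. Over each small chart of $M$, a local form is smooth in $x$ and $\varphi$. It is polynomial in $dx^{\mu}$, in the other fields, in the derivatives of all fields, and in the variations of the fields and their derivatives.

We write $d$ for the horizontal differential and $\delta$ for the variation (not for the Koszul--Tate differential). The \emph{degree} is the sum of the ghost number and the two form degrees, and it governs all signs. Vector fields on field space are local and graded-commute with $d$. We set $L_{X}=[\iota_{X},\delta]$. The contraction $\iota_{X}$ with an odd vector field is even, and so commutes with every other contraction. The symbol $\int a$ denotes the class, modulo $d$, of the part of $a$ of horizontal degree $m$. If $a$ contains $p$ variations, $\int a$ is called a functional $p$-form.

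For an $r$-form $\alpha$ on $M$, let $\tau_{p}(\alpha)$ be the part with $p$ variations of
\begin{equation}
\frac{1}{r!}\int\alpha_{i_{1}\ldots i_{r}}(\varphi)\,(d+\delta)\varphi^{i_{1}}\cdots(d+\delta)\varphi^{i_{r}}.
\end{equation}
It vanishes unless $r=m+p$, and $\delta\tau_{p}(\alpha)=\tau_{p+1}(d\alpha)$. We use two known facts.
\begin{itemize}
\item[(V1)] A $d$-closed horizontal form of form degree less than $m$ and of nonzero ghost number is $d$-exact. (It is zero if the form degree is zero.)
\item[(V2)] A $\delta$-closed functional $p$-form of degree $r$ equals $\delta\lambda+\tau_{p}(\alpha)$, with $\alpha$ a closed $r$-form on $M$, and with $\lambda=0$ if $p=0$. If $\alpha$ is a closed $(m+p)$-form and $\tau_{p}(\alpha)$ is $\delta$-exact, then $\alpha$ is exact.
\end{itemize}
These are the algebraic Poincar\'{e} lemma \cite{BBH} and Takens' theorem \cite{Tak}, whose graded version is in \cite{GMS}. The usual proof applies to our class of functions. Over a convex chart the variational complex is exact, by homotopies that preserve polynomial dependence. It is therefore a resolution of the constants by acyclic sheaves on $M$, and the pull-back by $\varphi$ maps the de Rham resolution into it.

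A gauge system is described by a nondegenerate closed functional two-form $\omega$ and a closed functional one-form $\varepsilon$, both of degree $n+1$. The BRST differential $s$ and the master equation are given by
\begin{equation}
\iota_{s}\omega=\varepsilon,\qquad\mathcal{R}\equiv\tfrac{1}{2}\iota_{s}\varepsilon=0.\label{master}
\end{equation}
Then $s^{2}=0$, because $\iota_{[s,s]}\omega=L_{s}\varepsilon=-2\delta\mathcal{R}$. In the hamiltonian case $\omega$ defines the Dirac bracket, (V2) gives $\varepsilon=\delta\Omega$ for a unique BRST charge $\Omega$, and (\ref{master}) is $[\Omega,\Omega]=0$. In the lagrangian case $\omega$ defines the antibracket, and $\varepsilon$ is the variation of a possibly multivalued master action.

A consistent deformation of a free system $(\omega_{0},\varepsilon_{0})$, with differential $s_{0}$, is a formal solution of (\ref{master}),
\begin{equation}
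\omega=\omega_{0}+g\omega_{1}+\cdots,\qquad\varepsilon=\varepsilon_{0}+g\varepsilon_{1}+\cdots.\label{series}
\end{equation}
Two deformations are \emph{equivalent} if they are related by a field redefinition $\exp L_{Y}$, with $Y=O(g)$ of degree zero.

Suppose that two series (\ref{series}) differ by $g^{k}(\omega',\varepsilon')+O(g^{k+1})$. Their vector fields $s$ then differ by $g^{k}\sigma+O(g^{k+1})$, where $\iota_{\sigma}\omega_{0}=\varepsilon'-\iota_{s_{0}}\omega'$. Since $\iota_{\sigma}\varepsilon_{0}=\iota_{s_{0}}\iota_{\sigma}\omega_{0}$, their functionals $\mathcal{R}$ differ by
\begin{equation}
g^{k}\ell(\omega',\varepsilon')+O(g^{k+1}),\qquad\ell(\omega',\varepsilon')=\iota_{s_{0}}\varepsilon'-\tfrac{1}{2}\iota_{s_{0}}^{2}\omega'.\label{ell}
\end{equation}
In particular, the first-order equation is $\ell(\omega_{1},\varepsilon_{1})=0$. Since $\mathcal{R}$ is covariant under redefinitions, it has the trivial solutions $(L_{Y}\omega_{0},L_{Y}\varepsilon_{0})$.

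\section{Free BRST symmetry}

Let $E$ be a vector bundle over $M$. The free BF model has the action
\begin{equation}
\int\left(H_{i}\,d\varphi^{i}+B_{a}\,dA^{a}\right),
\end{equation}
where $A^{a}$, $B_{a}$ and $H_{i}$ are forms of degrees $1$, $n-2$ and $n-1$. It is encoded in the graded manifold $\mathcal{M}=T^{\ast}[n-1]E[1]$. This has coordinates $z^{A}=(y^{i},\xi^{a},\chi_{a},p_{i})$, of degrees $(0,1,n-2,n-1)$, and the symplectic form
\begin{equation}
\varpi=\delta\vartheta,\qquad\vartheta=-p_{i}\,\delta y^{i}-\chi_{a}\,\delta\xi^{a}.
\end{equation}
For functions on $\mathcal{M}$ we set $\iota_{V_{f}}\varpi=\delta f$ and $\{f,f'\}=V_{f}f'$. Except in Section 6, we use only that $\mathcal{M}$ is a nonnegatively graded manifold over $M$ with a symplectic form of degree $n-1\geq 2$. Our results thus hold for $n\geq 3$, and for BF or Chern--Simons models with forms of any degrees.

To each coordinate corresponds a superfield
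\begin{equation}
Z^{A}=\sum_{k=0}^{m}Z^{A(k)},\qquad Z^{A}=(\Phi^{i},\mathbf{A}^{a},\mathbf{B}_{a},\mathbf{H}_{i}),\qquad\Phi^{i(0)}=\varphi^{i},
\end{equation}
where $Z^{A(k)}$ is a $k$-form of ghost number $\deg z^{A}-k$. Under changes of coordinates the $Z^{A}$ transform like the $z^{A}$. The free system is
\begin{equation}
\omega_{0}=\int\varpi(Z),\qquad s_{0}Z^{A}=-dZ^{A},\qquad\varepsilon_{0}=\delta S_{0},
\end{equation}
\begin{equation}
S_{0}=\int\iota_{s_{0}}\vartheta(Z)=\int\left(\mathbf{H}_{i}\,d\Phi^{i}+\mathbf{B}_{a}\,d\mathbf{A}^{a}\right).
\end{equation}
The map $Y\mapsto\iota_{Y}\omega_{0}$ is a bijection from vector fields to functional one-forms. The vector field associated with $\delta\int f(Z)$ acts by $Z^{A}\mapsto(V_{f}z^{A})(Z)$.

For $m=n$, $S_{0}$ is the free master action. For $m=n-1$, $M=\mathbb{R}^{q}$ and $E$ of rank $q$, it is the free BRST charge of \cite{CS}, up to signs, normalizations and Hodge duality. For example, the $\Phi^{(k)}$ with $k\geq 1$ are the antighosts $P^{i_{1}\ldots i_{k}}$ of that paper. We work in the minimal sector. That is, we omit the primary constraints, the multipliers conjugate to them and their ghosts, which form contractible pairs.

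The local cohomology of $s_{0}$ is described by two statements, proved in Appendix \ref{appA}. They extend the flat-target result of \cite{BG} to any $M$.
\begin{itemize}
\item[(C1)] If a functional $F$ has degree $r\geq m-1$ and $s_{0}F=0$, then $F=\int f(Z)+s_{0}G$ for a function $f$ of degree $r$ on $\mathcal{M}$.
\item[(C2)] If $f$ has degree $r\geq m$ and $\int f(Z)$ is $s_{0}$-exact, then $f=0$.
\end{itemize}

\section{Deformation of the BRST charge}

In this section we solve (\ref{master}) for both values of $m$. The first-order deformation is found to depend on a function $\Theta$ of degree $n$ on $\mathcal{M}$ and on a closed $(n+1)$-form $h$ on $M$. These are independent at first order, and become related by one equation at higher orders. When that equation holds, the deformation can be written in closed form, and every consistent deformation arises in this way.

\subsection{First-order deformation}

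We begin with an operator that is needed at all orders. Let $\Theta$ have degree $n$, and put $Q=V_{\Theta}$ and $\rho^{i}=Qy^{i}$. For an $r$-form $\alpha$ on $M$ we write
\begin{equation}
\rho^{\ast}\alpha=\frac{1}{r!}\alpha_{i_{1}\ldots i_{r}}(y)\rho^{i_{1}}\cdots\rho^{i_{r}}.
\end{equation}
The AKSZ functional $S_{\Theta}=S_{0}+\int\Theta(Z)$ and its vector field, defined by $\iota_{s_{\Theta}}\omega_{0}=\delta S_{\Theta}$, satisfy
\begin{equation}
s_{\Theta}Z^{A}=(Qz^{A})(Z)-dZ^{A},\qquad s_{\Theta}S_{\Theta}=\int\{\Theta,\Theta\}(Z).\label{aksz}
\end{equation}
We do not assume $Q^{2}=0$. Put $D=d+s_{\Theta}$ and rescale the components according to their form degree,
\begin{equation}
\Phi_{t}^{i}=\sum_{k}t^{k}\Phi^{i(k)},\qquad\rho_{t}^{i}=\sum_{k}t^{k}\rho^{i}(Z)^{(k)}.
\end{equation}
By (\ref{aksz}), $s_{\Theta}\Phi_{t}=\rho_{t}-t\,d\Phi_{t}$, so that $D\Phi_{t}=\rho_{t}+(1-t)d\Phi_{t}$. With a dot denoting $\partial/\partial t$, we define
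\begin{equation}
\mathcal{K}\alpha=\frac{1}{(r-1)!}\int_{0}^{1}dt\;\alpha_{ij_{2}\ldots j_{r}}(\Phi_{t})\,\dot{\Phi}_{t}^{i}\prod_{l=2}^{r}\left(\rho_{t}^{j_{l}}+(1-t)d\Phi_{t}^{j_{l}}\right).\label{K}
\end{equation}
The integrand is polynomial in $t$, so $\mathcal{K}\alpha$ is a local form. The rescaling is an algebra homomorphism and therefore commutes with changes of coordinates on $M$. Hence $\mathcal{K}\alpha$ is globally defined. We write $\mathcal{K}_{0}$ for this operator at $\Theta=0$.

Assume now that $Q\rho^{i}=0$. Then $s_{\Theta}^{2}\Phi=D^{2}\Phi=0$. This holds component by component, so $\mathbb{D}=D+dt\,\partial_{t}$ squares to zero on $\Phi_{t}$. The substitution $y\rightarrow\Phi_{t}$, $dy\rightarrow\mathbb{D}\Phi_{t}$ thus intertwines the de Rham differential of $M$ with $\mathbb{D}$. It sends $\alpha$ to $\alpha[\Phi_{t}]+dt\,\kappa_{t}(\alpha)$, where $\kappa_{t}(\alpha)$ is the integrand of $\mathcal{K}\alpha$ and
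\[
\alpha[\Phi_{t}]=\frac{1}{r!}\alpha_{i_{1}\ldots i_{r}}(\Phi_{t})D\Phi_{t}^{i_{1}}\cdots D\Phi_{t}^{i_{r}}.
\]
The coefficient of $dt$ in the intertwining relation is Cartan's homotopy formula,
\[
\partial_{t}\alpha[\Phi_{t}]=D\kappa_{t}(\alpha)+\kappa_{t}(d\alpha).
\]
At $t=1$ we have $D\Phi_{t}=\rho(Z)$, and at $t=0$ we have $D\Phi_{t}=d\varphi+s_{\Theta}\varphi$. Integration over $t$ and $x$ gives
\begin{equation}
s_{\Theta}\int\mathcal{K}\alpha+\int\mathcal{K}d\alpha+\sum_{p\geq 0}\frac{1}{p!}\iota_{s_{\Theta}}^{p}\tau_{p}(\alpha)=\int(\rho^{\ast}\alpha)(Z).\label{key}
\end{equation}

We can now solve the first-order equation. Let $(\omega',\varepsilon')$ be any pair of closed forms of degree $n+1$. We apply (V2) to $\omega'$ and write its exact part as $\delta\iota_{Y}\omega_{0}=L_{Y}\omega_{0}$. We then apply (V2) to $\varepsilon'-L_{Y}\varepsilon_{0}$. The outcome can be put in the form
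\begin{equation}
\omega'=L_{Y}\omega_{0}-\tau_{2}(h),\qquad\varepsilon'=L_{Y}\varepsilon_{0}+\tau_{1}(h)+\delta\int\mathcal{K}_{0}h+\delta F,\label{dec}
\end{equation}
with $h$ a closed $(n+1)$-form and $F$ a functional of degree $n$. Here $\tau_{1}(h)=0$ in the hamiltonian case and $\tau_{2}(h)=0$ in the lagrangian case, so that only one form $h$ arises. By (\ref{key}) at $\Theta=0$, the terms containing $h$ cancel in (\ref{ell}), and
\begin{equation}
\ell(\omega',\varepsilon')=s_{0}F.\label{ellF}
\end{equation}
If this vanishes, (C1) gives $F=\int\Theta(Z)+s_{0}G$. The last term can be absorbed in $Y$, because
\begin{equation}
\iota_{Y}\omega_{0}=\delta G\quad\Longrightarrow\quad L_{Y}\omega_{0}=0,\quad L_{Y}\varepsilon_{0}=\delta s_{0}G.\label{absorb}
\end{equation}
Up to trivial terms, the general first-order deformation is therefore
\begin{equation}
\omega_{1}=-\tau_{2}(h),\qquad\varepsilon_{1}=\tau_{1}(h)+\delta\int\left(\Theta(Z)+\mathcal{K}_{0}h\right).
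\end{equation}

\subsection{Higher-order deformations}

All higher orders are accounted for by replacing $\mathcal{K}_{0}$ with $\mathcal{K}$. More precisely, we have the following result.

\medskip\noindent\textbf{(I)} \emph{Let $n\geq 3$. Let $\Theta$ have degree $n$ and let $h$ be a closed $(n+1)$-form on $M$, with}
\begin{equation}
R(\Theta,h)\equiv\tfrac{1}{2}\{\Theta,\Theta\}+\rho^{\ast}h=0.\label{str}
\end{equation}
\emph{Then the master equation (\ref{master}) is solved, for $m=n-1$ and for $m=n$, by}
\begin{equation}
\omega=\omega_{0}-\tau_{2}(h),\qquad\varepsilon=\tau_{1}(h)+\delta\left(S_{\Theta}+\int\mathcal{K}h\right).\label{sol}
\end{equation}
\emph{No expansion in $g$ is involved, and $\mathbb{R}^{m}$ may be replaced by any oriented $m$-manifold.}
\medskip

To prove it, we first establish the relations
\begin{equation}
\{y^{i},y^{j}\}=\{y^{i},\rho^{j}\}=0,\qquad Q\rho^{i}=0,\qquad\{\rho^{i},\rho^{j}\}=0.\label{comm}
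\end{equation}
The first two brackets have negative degree, so they vanish. Consequently $\{\rho^{\ast}h,y^{i}\}=0$, and the Jacobi identity gives $Q\rho^{i}=\pm\{R,y^{i}\}=0$. Applying $Q$ to $\{y^{i},\rho^{j}\}=0$ gives $\{\rho^{i},\rho^{j}\}=\pm\{y^{i},Q\rho^{j}\}=0$.

Call a local form \emph{basic} if it depends on the fields only through the components of $\Phi^{i}$ and $\rho^{i}(Z)$, their derivatives and their variations. The forms $\mathcal{K}\alpha$ and $\tau_{p}(\alpha)$ are basic. So are their images under $\iota_{s_{\Theta}}$ and $s_{\Theta}$, since $s_{\Theta}\Phi=\rho-d\Phi$ and $s_{\Theta}\rho=-d\rho$. After integrations by parts, a basic functional one-form reads $\int(u_{i}\delta\Phi^{i}+v_{i}\delta\rho^{i}(Z))$, with $u_{i}$ and $v_{i}$ basic horizontal forms. It equals $\iota_{X}\omega_{0}$ for
\begin{equation}
XZ^{A}=u_{i}\{y^{i},z^{A}\}(Z)+v_{i}\{\rho^{i},z^{A}\}(Z).\label{X}
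\end{equation}
By (\ref{comm}), $X\Phi=X\rho(Z)=0$. Thus, \emph{if $\iota_{X}\omega_{0}$ is basic, then $\iota_{X}$ and $L_{X}$ annihilate all basic forms.}

This shows first that $\omega$ is nondegenerate. Indeed, $\iota_{Y}\tau_{2}(h)$ involves only the variations $\delta\varphi$. Hence the map $Y\mapsto Y'$ defined by $\iota_{Y'}\omega_{0}=\iota_{Y}\tau_{2}(h)$ squares to zero, and $Y\mapsto Y-Y'$ is invertible.

Next, define $X$ by the basic one-form
\begin{equation}
\iota_{X}\omega_{0}=\delta\int\mathcal{K}h+\tau_{1}(h)+\iota_{s_{\Theta}}\tau_{2}(h).\label{Xdef}
\end{equation}
Since $\iota_{X}\tau_{2}(h)=0$, the BRST differential of (\ref{sol}) is $s=s_{\Theta}+X$. Since $\varepsilon-\delta S_{\Theta}$ is basic, we also have
\[
\iota_{X}\varepsilon=\iota_{X}\iota_{s_{\Theta}}\omega_{0}=\iota_{s_{\Theta}}\iota_{X}\omega_{0}.
\]
Adding $\iota_{s_{\Theta}}\varepsilon$, and using (\ref{Xdef}), (\ref{aksz}) and (\ref{key}) with $dh=0$, we find
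\begin{align}
\mathcal{R}&=\tfrac{1}{2}s_{\Theta}S_{\Theta}+s_{\Theta}\int\mathcal{K}h+\iota_{s_{\Theta}}\tau_{1}(h)+\tfrac{1}{2}\iota_{s_{\Theta}}^{2}\tau_{2}(h)\nonumber\\
&=\int\left(\tfrac{1}{2}\{\Theta,\Theta\}+\rho^{\ast}h\right)(Z)=0.\label{comp}
\end{align}
This proves (I).

We also need an approximate version. Let $\Theta$ and $h$ be series in $g$ without constant term, with $dh=0$ and $R(\Theta,h)=O(g^{k})$. The last two relations in (\ref{comm}) then hold modulo $g^{k}$. They entered (\ref{comp}) only in terms containing a factor $h=O(g)$. Therefore the pair (\ref{sol}) satisfies
\begin{equation}
\mathcal{R}=\int R(\Theta,h)(Z)+O(g^{k+1}).\label{defect}
\end{equation}

\subsection{Completeness of the solution}

We now show that there are no other interactions.

\medskip\noindent\textbf{(II)} \emph{Every consistent deformation of the free model is equivalent to (\ref{sol}), for some series $\Theta=O(g)$ and $h=O(g)$ with $dh=0$ and $R(\Theta,h)=0$. The same holds modulo any fixed power of $g$.}
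\medskip

The proof is by induction. Suppose that, after a redefinition, the given deformation agrees with (\ref{sol}) modulo $g^{k}$, and that $R(\Theta,h)=g^{k}R_{k}+O(g^{k+1})$. For $k=1$ this is true with $\Theta=h=0$. Let $(\omega',\varepsilon')$ be the coefficient of $g^{k}$ in the difference of the two pairs. We decompose it as in (\ref{dec}), with data $Y$, $h_{k}$ and $F$. By (\ref{ell}), (\ref{ellF}) and (\ref{defect}), the master equation at order $g^{k}$ is
\begin{equation}
\int R_{k}(Z)+s_{0}F=0.
\end{equation}
Since $R_{k}$ has degree $n+1$, (C2) gives $R_{k}=0$. Then (C1) gives $F=\int\Theta_{k}(Z)+s_{0}G$, and we absorb $s_{0}G$ in $Y$ by (\ref{absorb}).

We apply the redefinition $\exp(-g^{k}L_{Y})$ and replace $(\Theta,h)$ with $(\Theta+g^{k}\Theta_{k},h+g^{k}h_{k})$. The two pairs now agree modulo $g^{k+1}$. Moreover $R$ is still $O(g^{k+1})$, because it is at least quadratic in $(\Theta,h)$. The successive redefinitions converge as formal series, and (II) follows.

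Two kinds of transformation act on the solutions of (\ref{str}). The first is
\begin{equation}
\Theta\rightarrow\Theta-\rho^{\ast}\beta,\qquad h\rightarrow h+d\beta,\label{ta}
\end{equation}
with $\beta$ an $n$-form on $M$. The second is
\begin{equation}
\Theta\rightarrow e^{V_{f}}\Theta,\qquad h\rightarrow e^{L_{v}}h,\label{tb}
\end{equation}
where $f$ has degree $n-1$ and $v$ is the vector field induced by $V_{f}$ on $M$. In Appendix \ref{appB} we prove that they account for all equivalences.

\medskip\noindent\textbf{(III)} \emph{Two formal solutions of (\ref{str}) give equivalent deformations if and only if they are related by transformations (\ref{ta}) and (\ref{tb}) with $\beta=O(g)$ and $f=O(g)$. Moreover, (\ref{ta}) is implemented by a local field redefinition for every finite $\beta$.}
\medskip

In particular, over a chart where $h=d\beta$, the twisted model is the AKSZ model of $\Theta+\rho^{\ast}\beta$ written in other variables. The gauge structure of (\ref{sol}), and the properness of its master action, are therefore locally those of an AKSZ model. If the de Rham class of $h$ is nonzero, no global equivalence with an untwisted model exists.

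\section{Deformation of the BRST-invariant Hamiltonian}

We return to $m=n-1$ and show that the Hamiltonian can be taken to vanish. The free Hamiltonian is a combination of constraints with the multipliers as coefficients, so it is absent in the minimal sector. Its deformation is thus a series $\hat{H}=O(g)$ of ghost number zero, with $s\hat{H}=0$.

Such a functional need not be BRST-exact among local functionals. Indeed, by (C2), $\int f(Z)$ is a nontrivial observable of the free theory for every nonzero $f$ of degree $n-1$. Nevertheless, $\hat{H}$ brings in no new coupling. At each order in $g$ its flow is a local transformation, polynomial in time. The flow preserves $\omega$, and it preserves $\Omega$ because $s\hat{H}=0$. Used as a time-dependent canonical transformation, it removes $\hat{H}$ and leaves (\ref{sol}) unchanged. One may then add any BRST-exact Hamiltonian, as is done in \cite{CS} in the presence of the multipliers.

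\section{Description of the interacting model}

We now specialize to $\mathcal{M}=T^{\ast}[n-1]E[1]$ with $n\geq 4$, and absorb $g$ in the couplings. The most general function of degree $n$ is
\begin{equation}
\Theta=-p_{i}W_{a}^{i}\xi^{a}+\tfrac{1}{2}\chi_{c}M_{ab}^{c}\xi^{a}\xi^{b}+N+\tfrac{1}{2}K^{ab}\chi_{a}\chi_{b},
\end{equation}
where $N=\frac{1}{n!}N_{a_{1}\ldots a_{n}}\xi^{a_{1}}\cdots\xi^{a_{n}}$ and all coefficients depend on $y$. The last term exists only for $n=4$. It is left out in \cite{CS}, and was studied for $h=0$ in \cite{IU}. We have $\rho^{i}=W_{a}^{i}\xi^{a}$. For $K=0$, and so always for $n\geq 5$, equation (\ref{str}) splits into
\begin{equation}
Q_{E}^{2}=0,\qquad Q_{E}N+\rho^{\ast}h=0,\qquad Q_{E}=W_{a}^{i}\xi^{a}\frac{\partial}{\partial y^{i}}-\tfrac{1}{2}M_{ab}^{c}\xi^{a}\xi^{b}\frac{\partial}{\partial\xi^{c}}.\label{alg}
\end{equation}
The first equation says that $E$ is a Lie algebroid \cite{Vai}. The second is the compatibility condition of \cite{Ik21}.

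The BRST charge is $\Omega=S_{\Theta}+\int\mathcal{K}h$. Every term of $\mathcal{K}h$ contains an antighost, through $\dot{\Phi}_{t}$. The terms of $\Omega$ without antighosts therefore give the first-class constraints
\begin{align}
F^{i}&\equiv d\varphi^{i}-W_{a}^{i}A^{a}\approx 0,\\
F^{c}&\equiv dA^{c}+\tfrac{1}{2}M_{ab}^{c}A^{a}A^{b}+K^{cb}B_{b}\approx 0,\\
G_{a}&\equiv(-)^{n-1}dB_{a}-W_{a}^{i}H_{i}+M_{ba}^{c}B_{c}A^{b}+\frac{N_{b_{1}\ldots b_{n-1}a}}{(n-1)!}A^{b_{1}}\cdots A^{b_{n-1}}\approx 0,
\end{align}
where all forms are spatial. The form $h$ enters their algebra through
\begin{equation}
\omega=\omega_{0}-\frac{1}{2(n-1)!}\int h_{ijk_{1}\ldots k_{n-1}}\,\delta\varphi^{i}\delta\varphi^{j}\,d\varphi^{k_{1}}\cdots d\varphi^{k_{n-1}},
\end{equation}
which gives the momenta $H_{i}$ nonzero brackets with each other.

To find the part of $\mathcal{K}h$ linear in the antighosts, put $\eta=\mathbf{A}^{(0)}$ and $\varrho^{i}=W_{a}^{i}(\varphi)(\eta^{a}+A^{a})$. Up to antighosts, $D\Phi_{t}^{i}=\varrho^{i}+(1-t)F^{i}$. Since $\int_{0}^{1}kt^{k-1}(1-t)^{r}dt=k!\,r!/(k+r)!$, this part is
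\begin{equation}
\sum_{k\geq 1}\sum_{r=0}^{n}\frac{k!}{(k+r)!\,(n-r)!}\,h_{ij_{1}\ldots j_{n}}(\varphi)\,\Phi^{i(k)}F^{j_{1}}\cdots F^{j_{r}}\varrho^{j_{r+1}}\cdots\varrho^{j_{n}}.\label{lin}
\end{equation}
The terms with $k=1$ contribute to the brackets of the $G_{a}$, which are thus nonlinear in the constraints $F^{i}$. All higher structure functions follow by expanding $S_{\Theta}$ and (\ref{K}) further.

For $m=n$, the one-form $\tau_{1}(h)$ is the variation of the Wess--Zumino term $S_{\mathrm{WZ}}$, whose density is $\varphi^{\ast}\beta$ wherever $h=d\beta$. The master action is
\begin{equation}
S=S_{\Theta}+S_{\mathrm{WZ}}+\int\mathcal{K}h.\label{BV}
\end{equation}
For vanishing antifields it reduces to
\begin{equation}
\int\left(H_{i}F^{i}+B_{c}\left(dA^{c}+\tfrac{1}{2}M_{ab}^{c}A^{a}A^{b}\right)+N(\varphi,A)+\tfrac{1}{2}K^{ab}B_{a}B_{b}\right)+S_{\mathrm{WZ}}.
\end{equation}
For $K=0$ this is the action of \cite{Ik21}, which contains that of \cite{Ch}. Thus (\ref{BV}) is the master action of both families in every dimension. As a check, the $k=1$ terms of (\ref{lin}) give the coefficients $1/\left((r+1)!\,(n-1-r)!\right)$ in the gauge transformation of $H_{i}$. Up to sign conventions, these are the coefficients found in \cite{CIS}.

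Let us fix the Lie algebroid and take $K=0$. The transformations (\ref{ta}) and (\ref{tb}), with $f=f(y,\xi)$, then act by
\begin{equation}
N\rightarrow N+Q_{E}f-\rho^{\ast}\beta,\qquad h\rightarrow h+d\beta.\label{Nh}
\end{equation}
They make sense for finite $f$ and $\beta$. The solutions $(N,h)$ modulo (\ref{Nh}) form the cohomology $\mathcal{I}$ of the cone of $\rho^{\ast}$, which fits in the exact sequence
\begin{equation}
H^{n}(M)\xrightarrow{\rho^{\ast}}H^{n}(E)\rightarrow\mathcal{I}\rightarrow H^{n+1}(M)\xrightarrow{\rho^{\ast}}H^{n+1}(E).
\end{equation}
Here $H(E)$ is the cohomology of $Q_{E}$.

The model of \cite{CS} has $h=0$ and $E=T^{\ast}M$, the algebroid of a Poisson structure on $\mathbb{R}^{q}$. Its PT-breaking tensor is
\[
N_{a_{1}\ldots a_{n}}=f_{b[a_{1}\ldots a_{n-2}}M_{a_{n-1}a_{n}]}^{b},
\]
with constant $f$. Hence $N$ is proportional to $Q_{E}f$ and represents zero in $\mathcal{I}$. It is removed by a shift of $\mathbf{B}_{a}$ which does not depend on $g$ and is a symmetry of the free model.

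That family is therefore not the general solution. For instance, take the linear Poisson structure of the Lie algebra $su(2)\oplus\mathbb{R}^{n-3}$, and $N=\xi^{1}\cdots\xi^{n}$, which is closed because it has top degree. At $y=0$ we have $\rho=0$, and $Q_{E}$ reduces to the Chevalley--Eilenberg differential. The top form of a unimodular Lie algebra is not exact, so $N$ cannot be removed by (\ref{Nh}).

For an example with nonzero class $[h]$, take $M=S^{n+1}$ with its volume form $h$. Let $E$ be the action algebroid of the rotations about an axis, and put $N=0$. The orbits have dimension at most $n$, so $\rho^{\ast}h=0$ and (\ref{alg}) holds.

Finally, we show that an interaction can fail at a high order. Take $M=S^{n+1}$, $E=TM$, $\Theta_{1}=-p_{i}\xi^{i}$, and let $h_{1}$ be the volume form. Then $R(g\Theta_{1},gh_{1})=O(g^{n+2})$. By (\ref{defect}), this first-order deformation is consistent through order $g^{n+1}$.

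Suppose that some choice of higher-order terms made it consistent through order $g^{n+2}$. We run the induction of (II) from $k=2$, and then set $p=\chi=0$ in $R$ and in $Q\rho$. This gives data with the same first-order terms, such that
\begin{equation}
Q_{E}\rho^{i}\equiv 0,\qquad Q_{E}N+\rho^{\ast}h\equiv 0\qquad\mathrm{mod}\ g^{n+3}.
\end{equation}
Here $\rho=g\tilde{\rho}$ with $\tilde{\rho}^{i}=\xi^{i}+O(g)$. So $\tilde{\rho}^{\ast}$ is invertible, and $N=g\tilde{\rho}^{\ast}\nu$ for a series $\nu$ of $n$-forms on $M$. The first relation gives $Q_{E}N\equiv g^{2}\tilde{\rho}^{\ast}d\nu$, and the second becomes
\[
g^{2}d\nu+g^{n+2}h_{1}\equiv 0\qquad\mathrm{mod}\ g^{n+3}.
\]
The volume form would then be exact, which is false. The deformation is thus obstructed exactly at order $g^{n+2}$.

\section{Conclusion}

We have determined all consistent hamiltonian and lagrangian interactions of an abelian BF model with scalar fields valued in any manifold. Their equivalence classes are the solutions of (\ref{str}) modulo (\ref{ta}) and (\ref{tb}). For each solution, the BRST charge and the master action are given by (\ref{K}) and (\ref{sol}). This answers the question raised in \cite{Ik21} in every dimension $n\geq 3$. The twisted models are locally AKSZ models in other variables, and the global obstruction to untwisting them is the de Rham class of $h$.

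The results are classical. The existence statement (I) is exact in the couplings. The classification (II)--(III) concerns formal series in $g$ on $\mathbb{R}^{m}$, and admits redefinitions that depend explicitly on the coordinates. The quantum master equation has not been addressed.

\appendix

\section{Local cohomology of the free BRST differential\label{appA}}

Here we prove (C1) and (C2). We first show that the cohomology of $D_{0}=d+s_{0}$ on horizontal forms consists exactly of the functions $f(Z)$. The local part of the argument is that of \cite{BG}.

Over a chart of $M$, put $\theta^{\mu}=dx^{\mu}$. As generators of the horizontal forms we take $x^{\mu}$, $\theta^{\mu}$, and all the independent derivatives of $Z^{A}$ with respect to $x$ and $\theta$. They differ from the components and their derivatives by a triangular substitution with nilpotent, $\theta$-dependent terms. The dependence on all generators other than $x$ and $\Phi$ therefore remains polynomial. We have
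\begin{equation}
D_{0}x^{\mu}=\theta^{\mu},\qquad D_{0}Z^{A}=0,\qquad[D_{0},\partial_{\mu}]=0,\qquad[D_{0},\partial/\partial\theta^{\mu}]=\partial_{\mu}.
\end{equation}
On the linear span of the derivatives of $Z^{A}$, the operator $D_{0}$ thus acts as the Koszul differential of $\mathbb{R}[\partial_{\mu},\partial/\partial\theta^{\mu}]$. The cohomology of this differential is spanned by $1$, so all the differentiated superfields form contractible pairs. The variables $x$ and $\theta$ are eliminated by the Poincar\'{e} lemma. Locally, then, every cocycle is $f(Z)+D_{0}b$, with a unique $f$.

To pass to all of $M$, let $e_{j}$ be a partition of unity subordinate to the charts. Since $D_{0}e_{j}(\Phi)=0$, the local decompositions $a=f_{j}(Z)+D_{0}b_{j}$ combine into
\begin{equation}
a=\Big(\sum_{j}e_{j}f_{j}\Big)(Z)+D_{0}\sum_{j}e_{j}(\Phi)b_{j}.
\end{equation}
The uniqueness of $f$ is a local statement and so persists.

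For (C1), write $F=\int a$ with $a$ an $m$-form, so that $s_{0}a+da_{1}=0$. The $(m-1)$-form $s_{0}a_{1}$ is $d$-closed and has ghost number $r-m+2>0$. By (V1), $s_{0}a_{1}+da_{2}=0$. The ghost number grows at each step, so the descent continues until we obtain $D_{0}(a+a_{1}+\cdots+a_{m})=0$. This cocycle equals $f(Z)+D_{0}b$, and its integral gives (C1).

For (C2), let $\int f(Z)=s_{0}\int b$. After adding an $(m-1)$-form to $b$, the cocycle $f(Z)-D_{0}b$ has no part of form degree $m$. Its highest component is $d$-closed and has ghost number at least $r-m+1>0$. By (V1), it can be removed by a further change of $b$. Iterating, we reach $f(Z)=D_{0}b$, and hence $f=0$.

\section{Equivalence of the interacting models\label{appB}}

Here we prove (III). The transformation (\ref{tb}) is implemented by the vector field associated with $\int f(Z)$, since (\ref{sol}) is natural under automorphisms of $(\mathcal{M},\varpi)$.

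Consider next (\ref{ta}). By (\ref{comm}), it leaves $\rho$, and hence $\mathcal{K}$, unchanged. It also preserves $R$, because $Q\rho^{\ast}\beta=\rho^{\ast}d\beta$ and $\{\rho^{\ast}\beta,\rho^{\ast}\beta\}=0$. Define $Y_{\beta}$ by the basic one-form
\begin{equation}
\iota_{Y_{\beta}}\omega_{0}=\lambda_{\beta}\equiv\tau_{1}(\beta)+\delta\int\mathcal{K}\beta.\label{lam}
\end{equation}
By (\ref{key}) with $\alpha=\beta$, the pair (\ref{sol}) changes under (\ref{ta}) according to
\begin{equation}
\omega\rightarrow\omega-\delta\lambda_{\beta},\qquad\varepsilon\rightarrow\varepsilon-\delta\iota_{s_{\Theta}}\lambda_{\beta}.
\end{equation}
On the other hand, $Y_{\beta}$ annihilates basic forms. Hence $L_{Y_{\beta}}\omega=\delta\lambda_{\beta}$ and $L_{Y_{\beta}}\varepsilon=\delta\iota_{s_{\Theta}}\lambda_{\beta}$, and a second application of $L_{Y_{\beta}}$ gives zero. Thus (\ref{ta}) is implemented by $\exp(-L_{Y_{\beta}})$. This exponential terminates on each superfield. Indeed, $Y_{\beta}$ has the form (\ref{X}), it annihilates $u_{i}$ and $v_{i}$, and $V_{y^{i}}$ and $V_{\rho^{i}}$ have negative degree.

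Conversely, let a redefinition $U$ map the model of $(\Theta,h)$ to that of $(\Theta',h')$. Assume that
\[
U=\exp\left(g^{k}L_{Y}+O(g^{k+1})\right),\qquad(\Theta'-\Theta,h'-h)=g^{k}(\Delta\Theta,\Delta h)+O(g^{k+1}),
\]
as is true for $k=1$. At order $g^{k}$ we obtain
\begin{equation}
L_{Y}\omega_{0}=-\tau_{2}(\Delta h),\qquad L_{Y}\varepsilon_{0}=\tau_{1}(\Delta h)+\delta\int\left(\Delta\Theta(Z)+\mathcal{K}_{0}\Delta h\right).\label{eqk}
\end{equation}
We raise $k$ by transforming $(\Theta,h)$ and adjusting $U$ accordingly. A transformation (\ref{ta}) with parameter $g^{k}\beta$ subtracts $d\beta$ from $\Delta h$, leaves $\Delta\Theta$ unchanged, and adds $\tau_{1}(\beta)+\delta\int\mathcal{K}_{0}\beta$ to $\iota_{Y}\omega_{0}$. We use it three times.

First, the left-hand sides of (\ref{eqk}) are $\delta$-exact. So $\Delta h$ is exact by (V2), and we can set it to zero.

Second, $\iota_{Y}\omega_{0}$ is now closed, and equals $\delta G+\tau_{1}(\gamma)$ with $\gamma$ a closed $n$-form. The last term occurs only for $m=n-1$, and we remove it with $\beta=-\gamma$.

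Third, (\ref{absorb}), (\ref{eqk}) and (V2) give $s_{0}G-\int\Delta\Theta(Z)=\tau_{0}(\gamma')$, with $\gamma'$ a closed $n$-form. The right-hand side occurs only for $m=n$. We remove it with $\beta=\gamma'$, since $s_{0}\int\mathcal{K}_{0}\gamma'=-\tau_{0}(\gamma')$ by (\ref{key}).

We are left with $s_{0}G=\int\Delta\Theta(Z)$. By (C2), $\Delta\Theta=0$. Since $G$ has degree $n-1\geq m-1$, (C1) then gives $G=\int f(Z)+s_{0}G'$. The first term is removed by (\ref{tb}) with parameter $g^{k}f$, which changes the data only at order $g^{k+1}$.

For the second term, define $\hat{X}$ by $\iota_{\hat{X}}\omega=\delta(sG')$, where $\omega$ and $s$ belong to the interacting model of $(\Theta,h)$. Then $L_{\hat{X}}\omega=0$ and $L_{\hat{X}}\varepsilon=\delta(s^{2}G')=0$. We may therefore replace $U$ with $U\exp(-g^{k}L_{\hat{X}})$, after which $Y=0$.

The assumptions now hold with $k+1$ in place of $k$. The transformations (\ref{ta}) compose additively, and they are conjugated into one another by the group of transformations (\ref{tb}). The infinite product of all the steps therefore converges to one transformation of each kind, and these map $(\Theta,h)$ to $(\Theta',h')$. This completes the proof of (III).

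\end{document}
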